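\documentclass[nofootinbib,aps,11pt,twocolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\Ge}{G_{\text{eff}}}
\newcommand{\rc}{\rho_{\text{crit}}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Limiting Curvature and Geodesically Complete Cosmologies from the Generalized Entropy and Variable-$G$ Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the GEVAG (Generalized Entropy Varying-$G$) framework, a negative logarithmic correction to the horizon entropy is known to bound the energy density of a flat universe. A bound on the density does not by itself remove the Big Bang. In this work, we determine which entropies $S(A)$ do remove it, for any spatial curvature and without the slow-roll approximation. The curvature stays bounded for every positive vacuum energy if and only if $S'(A)/A$ has zero lower limit at the smallest admissible horizon area. For the logarithmic correction this selects the negative sign. Every closed universe containing fluids and scalar fields is then causally geodesically complete, however small the positive vacuum energy is. If instead the vacuum energy vanishes, all but exactly two flat inflaton solutions exist for all time, and for a confining potential they emerge from a de Sitter phase. With a positive coefficient the Big Bang remains, and power-law potentials steeper than quartic yield only a bounded number of e-folds. This reverses the earlier conclusion on which sign favors inflation. We also verify the generalized second law throughout the expansion.
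\end{abstract}

\maketitle

\section{Introduction}

A theory of quantum gravity is expected to replace the Big Bang of general relativity (GR) with a regular epoch. An old proposal is that this happens through a limiting density or a limiting curvature \cite{Markov,MB}. To test such a proposal, one has to distinguish three properties: bounded density, bounded curvature, and geodesic completeness. Once the gravitational coupling runs, the first no longer implies the second.

Horizon thermodynamics offers a way to study this issue without choosing a microscopic theory. Many approaches lead to the entropy (we set $c=\hbar=1$)
\begin{equation}
S=\frac{A}{4G}+\tc\ln\frac{A}{G}, \label{log}
\end{equation}
with $\tc<0$ in loop quantum gravity \cite{KM,Meissner}, while $\tc>0$ is often associated with asymptotic safety \cite{BR}. Jacobson's argument \cite{Jacobson} converts an entropy into field equations. This can be done at constant $G$ with conserved matter \cite{Cai}, as in recent studies of inflation \cite{LSL}. It can also be done in the GEVAG framework \cite{LDO}, where the Einstein tensor is unchanged and the coupling $\Ge$ depends on the horizon area.

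Wu and Ong \cite{WO} applied GEVAG with Eq.\eqref{log} to a flat universe. For $\tc<0$ they found a maximum density, at which $\Ge=2G$ and the sudden singularity of the constant-$G$ approach is absent. They concluded that the Big Bang is forbidden, and that inflation proceeds much as in GR. For $\tc>0$ they found $\Ge\to0$ at high energy and argued that slow roll is more natural. However, they did not follow the solutions beyond the maximum density. Later work on GEVAG has addressed black hole evaporation and multiple horizons \cite{Ong1,Ong2}. Meanwhile, Ref.\cite{Faz} argued that conventional entropy corrections cannot regulate the curvature, and constructed a new entropy with a minimal area for that purpose.

Nonsingular solutions are known in neighboring settings. An early de Sitter phase arises from the trace anomaly \cite{Starobinsky}, from a postulated $H^4$ term in the vacuum energy \cite{LBS}, and from a density-dependent Newton constant \cite{ZCMB}. Other models with running couplings were studied in Refs.\cite{BKZ,Bertini}. Closed universes can also bounce in GR for suitable potentials and initial data \cite{Easson}.

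This leaves a definite question: which horizon entropies remove the Big Bang in GEVAG, and for which solutions? In this work, we answer it for Friedmann-Lema\^itre-Robertson-Walker (FLRW) universes with a necessary and sufficient condition on $S(A)$. The ordinary logarithmic correction with $\tc<0$ satisfies it. The mechanism is different from density saturation. The maximum density turns out to be a regular point which solutions cross. Beyond it the density \emph{falls} as the curvature rises, so that any positive lower bound on the density becomes an upper bound on the curvature. As a result \emph{every} closed solution with positive vacuum energy is complete, with no tuning of the potential or the initial data.

The rest of the paper proceeds as follows. Sec.(\ref{II}) gives the equations for general entropy and spatial curvature. In Sec.(\ref{III}) we derive the criterion, prove completeness, and present an exact solution. Sec.(\ref{IV}) treats inflation for both signs of $\tc$. The generalized second law and the parameters are examined in Sec.(\ref{V}), and we conclude in Sec.(\ref{VI}).

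\section{GEVAG Framework and Cosmological Dynamics}\label{II}

The GEVAG field equations are \cite{LDO,WO}
\begin{equation}
R_{ab}-\frac12Rg_{ab}=8\pi\Ge T_{ab},\quad \Ge=\frac{1}{4S'(A)}, \label{field}
\end{equation}
and the Bianchi identity gives $\nabla^a(\Ge T_{ab})=0$. As in the early-Universe analysis of Ref.\cite{WO}, we set the geometric cosmological constant to zero and count the scalar potential as part of $T_{ab}$. Any vacuum energy is thus multiplied by $\Ge$.

For an FLRW metric with $k=0,\pm1$, the apparent horizon has area \cite{CK}
\begin{equation}
A=\frac{4\pi}{X},\qquad X\equiv H^2+\frac{k}{a^2}.
\end{equation}
The two Friedmann equations can then be written as
\begin{align}
\rho&=F(X)\equiv\frac{3X}{8\pi\Ge}=\frac{6S'(A)}{A}, \label{F1}\\
\dot H&=\frac{k}{a^2}-\frac{3X}{2F(X)}(\rho+p). \label{F2}
\end{align}
Differentiating $X$, and then Eq.\eqref{F1}, gives
\begin{gather}
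\dot X=-3HX\,\frac{\rho+p}{F(X)}, \label{Xdot}\\
\dot\rho+3H\beta\,(\rho+p)=0,\qquad \beta\equiv\frac{XF'(X)}{F(X)}. \label{cont}
\end{gather}
The entire energy exchange with the geometry therefore amounts to multiplying the Hubble friction by $\beta$.

We allow any entropy that is smooth for $A>0$, is increasing with $S'>0$ at large $A$, and obeys $S'(A)/A\to0$ as $A\to\infty$. Let $A_*\geq0$ be the smallest number such that $S'>0$ for all $A>A_*$, and put $X_*=4\pi/A_*$, which may be infinite. The physical domain is $0<X<X_*$. There $\Ge$ and $F$ are positive and finite, and $F\to0$ as $X\to0$.

For matter we take any number of canonical scalar fields $\phi$ with a smooth potential $V\geq\rho_0\geq0$, and any number of fluids with $\rho_i\geq0$ and $p_i=w_i\rho_i$, where $-1<w_i\leq1$. If there are no scalars, $V=\rho_0$ is a constant vacuum energy. In all cases
\begin{equation}
\rho\geq\rho_0,\qquad 0\leq\rho+p\leq2\rho. \label{EC}
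\end{equation}
The matter equations are\footnote{For one scalar, or one fluid with vacuum energy, these follow from Eq.\eqref{cont}; as in GR, we discard the spurious solutions with $\phi$ frozen at $V'\neq0$. For a mixture, Eq.\eqref{cont} does not say how the exchange is shared, and we share it in proportion to each component's $\rho+p$. The curvature bounds below use only Eqs.\eqref{F1}, \eqref{F2} and \eqref{EC}, so they do not depend on this choice.}
\begin{equation}
\begin{gathered}
\ddot\phi+3H\beta\dot\phi+V'(\phi)=0,\\
\dot\rho_i+3H\beta(1+w_i)\rho_i=0.
\end{gathered}\label{matter}
\end{equation}
Together with $\dot a=aH$ and Eq.\eqref{F2}, they form a smooth autonomous system on the physical domain. It preserves the constraint \eqref{F1}, because Eqs.\eqref{Xdot} and \eqref{matter} give $\dd(F-\rho)/\dd t=0$. By a solution we mean a maximally extended one. Note that nothing is singular where $F'=0$.

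In a comoving orthonormal frame, the Riemann tensor is built from $X$ and $\ddot a/a$. Eqs.\eqref{F2} and \eqref{EC} give $-2X\leq\ddot a/a\leq X$, so the Kretschmann scalar obeys
\begin{equation}
12X^2\leq\mathcal K=12\left[X^2+\frac{\ddot a^2}{a^2}\right]\leq60X^2. \label{K}
\end{equation}
Hence all polynomial invariants of the Riemann tensor are bounded exactly when $X$ is.

We will repeatedly use one fact about a flat expanding universe with a single scalar and no fluid. By Eq.\eqref{Xdot}, $X$ is non-increasing, and it is stationary only where $\dot\phi=0$. Suppose that $(\phi,\dot\phi,H)$ remains in a compact part of the physical domain toward the past, or toward the future. Then the solution exists for infinite time in that direction. By LaSalle's invariance principle \cite{LaSalle}, its limit set is a nonempty invariant set on which $\dot\phi\equiv0$. Every limit point therefore satisfies
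\begin{equation}
\dot\phi=0,\qquad V'(\phi)=0,\qquad F(X)=V(\phi). \label{lasalle}
\end{equation}

Finally, for the entropy \eqref{log} we define $\epsilon=G\tc X/\pi$ and find
\begin{equation}
\Ge=\frac{G}{1+\epsilon},\quad F=\frac{3X(1+\epsilon)}{8\pi G},\quad \beta=\frac{1+2\epsilon}{1+\epsilon}. \label{logF}
\end{equation}
If $\tc\geq0$, then $X_*=\infty$ and $1\leq\beta<2$. If $\tc<0$, the entropy has a minimum at $A_*=4G|\tc|$, where $\Ge$ has a pole. In terms of
\begin{equation}
x=\frac{X}{X_*},\qquad X_*\equiv H_*^2=\frac{\pi}{G|\tc|},
\end{equation}
we then have
\begin{equation}
F=4\rc\,x(1-x),\qquad \beta=\frac{1-2x}{1-x}, \label{neg}
\end{equation}
where $\rc=3/(32G^2|\tc|)$ is the maximum density of Ref.\cite{WO}. That work considered $x\leq1/2$. On the \emph{upper branch} $1/2<x<1$, the friction is negative.

\section{Cosmological Evolution and the Fate of the Big Bang}\label{III}

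In this section, we first explain why the density bound is insufficient. We then derive the general criterion and apply it to the two signs of $\tc$.

\subsection{Density Saturation Is Not Enough}

For a single fluid with vacuum energy, $\rho+p=(1+w)(\rho-\rho_0)$, and Eq.\eqref{Xdot} closes:
\begin{equation}
\frac{\dd\ln X}{\dd\ln a}=-3(1+w)\left[1-\frac{\rho_0}{F(X)}\right]. \label{master}
\end{equation}
If $\rho_0=0$, the entropy drops out and $X\propto a^{-3(1+w)}$. The metric is then exactly that of GR, with $H=2/[3(1+w)t]$ in the flat case. For $\tc<0$, this solution crosses $\rc$ toward the past and arrives at the pole of $\Ge$ after a finite time, with $\rho=0$. Its metric continues analytically to the usual Big Bang, while $\rho$ and $\Ge$ both turn negative. Thus the bound $\rho\leq\rc$ alone does not prevent the singularity.

\subsection{A Criterion for General Entropy}

The situation changes when $\rho_0>0$. The relevant quantity is
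\begin{equation}
\rho_*\equiv\liminf_{X\to X_*}F(X)=\liminf_{A\to A_*^+}\frac{6S'(A)}{A}.
\end{equation}
If $A_*>0$, then $S'(A_*)=0$ by continuity, and so $\rho_*=0$.

Suppose first that $\rho_*=0$, and consider any solution with $X\leq X_1<X_*$ at some instant. We can choose $X_b\in(X_1,X_*)$ with $F(X_b)<\rho_0$. Since $F(X)=\rho\geq\rho_0$ along the solution, $X$ never equals $X_b$. For the same reason it stays away from zero. Hence $X$ remains in a compact subinterval of $(0,X_*)$, which depends only on $S$, $\rho_0$ and $X_1$. By Eq.\eqref{K}, the curvature is bounded.

Next let $k=0$ or $k=1$, so that $H^2\leq X\leq X_b$. Then $|\ln a|$ grows at most linearly in time. The quantities $\dot\phi$ and $\rho_i$ are bounded because $\rho=F(X)$ is, and so $\phi$ also grows at most linearly. On any bounded time interval the solution therefore stays in a compact part of the physical domain. It follows that it exists for all $t\in\mathbb R$.

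For $k=1$ we have in addition $a^{-2}\leq X\leq X_b$. Along a causal geodesic with affine parameter $\ell$,
\begin{equation}
\left(\frac{\dd t}{\dd\ell}\right)^2=\eta+\frac{Q^2}{a^2}\leq\eta+Q^2X_b,
\end{equation}
where $Q$ is the conserved comoving momentum, and $\eta=1$ or $0$ for timelike or null geodesics. Thus $t$ stays bounded on bounded ranges of $\ell$. As the spatial sections are compact, the geodesic extends to all $\ell\in\mathbb R$.

Now suppose that $\rho_*>0$. Then $X_*=\infty$, and there are $X_1$ and $F_1>0$ such that $F\geq F_1$ for all $X\geq X_1$. Take a single fluid with $w>-1/3$ and a vacuum energy
\begin{equation}
\rho_0<\frac{1+3w}{3(1+w)}F_1.
\end{equation}
For $X\geq X_1$, the right-hand side of Eq.\eqref{master} lies between $-3(1+w)$ and $-2-\delta$ for some $\delta>0$. Start at an instant with $\dot a>0$ and $X\geq X_1$, and evolve toward the past. Then $X$ stays finite as long as $a>0$, and grows at least as fast as $a^{-2-\delta}$. Consequently $\dot a^2=a^2X-k$ increases, and $a$ reaches zero in a finite time with $X\to\infty$. We have shown the following.

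\begin{result}\label{R1}
If $\rho_*=0$, then for every $\rho_0>0$ all solutions have bounded curvature, all flat and closed solutions exist for all time, and all closed solutions are causally geodesically complete. If $\rho_*>0$, then for each $k$, each fluid with $w>-1/3$, and every sufficiently small $\rho_0$, a nonempty open set of initial data has a Big Bang curvature singularity at finite time.
\end{result}

The Barrow and R\'enyi entropies, and the Tsallis entropy $S\propto A^\delta$ with $0<\delta<2$, all have $\rho_*=\infty$ and so fail this test. Any entropy in our class with a stationary point passes it, whatever its form at smaller areas.

A comparison with the constant-$G$ approach \cite{Cai} is instructive. There one has $\dd\rho/\dd X=3S'/2\pi$, whereas GEVAG gives $\rho/X=3S'/2\pi$. At constant $G$, the minimum of the entropy is a \emph{maximum} of the density, which solutions reach with divergent $\dot H$. In GEVAG it is a \emph{zero} of the density, which no solution with $\rho_0>0$ can approach.

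\subsection{The Logarithmic Correction}

\subsubsection{$\tc<0$: Limiting Curvature}

Here $A_*>0$, so Result \ref{R1} applies, and the bounds are explicit. For $0<\rho_0<\rc$, the condition $F\geq\rho_0$ reads
\begin{equation}
x_-\leq x\leq x_+,\quad x_\pm=\frac12\left(1\pm\sqrt{1-\frac{\rho_0}{\rc}}\right).
\end{equation}
Every solution therefore satisfies
\begin{equation}
\mathcal K<\frac{60\pi^2}{G^2\tc^2},\qquad \Ge\leq\frac{G}{x_-}, \label{bounds}
\end{equation}
and every closed one has $a>\sqrt{G|\tc|/\pi}$. The bounds on $\mathcal K$ and $a$ are independent of the matter and of the initial data.

Completeness does not restrict the observable history. In terms of $\kappa=k/a^2$, which obeys $\dot\kappa=-2H\kappa$, the system is smooth at $\kappa=0$. Take any expanding flat solution with $\rho_0>0$. Keep its initial $X$ and matter variables, choose a small $\kappa>0$, and set $H=\sqrt{X-\kappa}$. By continuous dependence on the data, the resulting closed solution approximates the flat one as well as we wish on any finite time interval, and it is complete.

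For one fluid the dynamics can be integrated. Eq.\eqref{master} becomes
\begin{equation}
\frac{\dd x}{\dd\ln a}=-3(1+w)\frac{(x-x_-)(x_+-x)}{1-x}.
\end{equation}
Using $x_++x_-=1$ and partial fractions, we obtain
\begin{equation}
\frac{(x-x_-)^{x_+}}{(x_+-x)^{x_-}}=\left(\frac{a_0}{a}\right)^{3(1+w)(x_+-x_-)}, \label{exact}
\end{equation}
where $a_0$ is a constant. Thus $x$ decreases from $x_+$ to $x_-$ as $a$ runs from $0$ to $\infty$. A flat universe evolves from a de Sitter phase with $H^2=x_+X_*$ to another with $H^2=x_-X_*$, and the same vacuum energy supports both. For $\rho_0\ll\rc$, the two are separated by an ordinary fluid era, since $x\to\min\{1,(a_0/a)^{3(1+w)}\}$ as $x_-\to0$. A history of this type was obtained in Ref.\cite{LBS} from an assumed running of the vacuum energy. Here it follows from the entropy.

Like other flat inflating spacetimes \cite{BGV}, this one is past incomplete, since $\int_{-\infty}^0a\,\dd t<\infty$. The tidal curvature along the incomplete null geodesics is proportional to $\dot H/a^2$ \cite{YQ}. By Eq.\eqref{exact}, it scales as $a^{\nu-2}$ with $\nu=3(1+w)(x_+-x_-)/x_-$. It is therefore bounded for $\nu\geq2$, which for radiation means $\rho_0\leq\frac{24}{25}\rc$.

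For $k=1$ we have $\dot a^2=P(a)-1$ with $P=a^2X(a)$. Assume $w>-1/3$ and
\begin{equation}
\rho_E\equiv\frac{3(1+w)}{1+3w}\rho_0<\rc.
\end{equation}
By Eq.\eqref{master}, $P$ decreases exactly where $F>\rho_E$. So $P$ rises from zero to a local maximum $P_1$ on the upper branch, falls to a local minimum $P_2$, and then grows without bound. Both $P_1$ and $P_2$ are proportional to $a_0^2$, and three generic cases arise:
\begin{enumerate}
\item If $P_2>1$, the universe contracts from infinite size, bounces once on the upper branch, and expands forever.
\item If $P_2<1<P_1$, there is a periodic universe that bounces on the upper branch. There is also a large de Sitter-like solution.
\item If $P_1<1$, only the large solution remains.
\end{enumerate}
The borderline cases add Einstein static universes and solutions asymptotic to them. Each upper-branch bounce occurs at $H_*^{-1}<a<\sqrt2H_*^{-1}$, and the null energy condition holds throughout.

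\subsubsection{$\tc\geq0$: The Big Bang Persists}

Now $F$ increases without bound, so $F_1$ can be taken arbitrarily large. Fluid solutions with a Big Bang thus exist for every $\rho_0$ and every $k$.

An inflaton does not help. Let $k=0$, and let $V\geq0$ have a single critical point and tend to infinity as $|\phi|\to\infty$. Consider an expanding solution with $\rho>\min V$ at some time. Toward the past, $X$ and $\rho=F(X)$ are non-decreasing. If $X$ were bounded, $\phi$ and $\dot\phi$ would be bounded as well. Eq.\eqref{lasalle} would then force $\rho\to\min V$, which is impossible. Hence $X\to\infty$. The saturation of curvature suggested in Ref.\cite{WO} by analogy with asymptotic safety is therefore not produced by the GEVAG equations for these solutions.

\section{Inflationary Dynamics}\label{IV}

We now take $k=0$, $H>0$ and a single inflaton, which is the setting of Ref.\cite{WO}. The first slow-roll parameter is exactly $\epsilon_H=-\dot H/H^2=3\dot\phi^2/2\rho$.

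As a guide, consider the slow-roll approximation $3H\beta\dot\phi\approx-V'$ and $\rho\approx V$, which requires $\beta$ to stay away from zero. It gives $\epsilon_H\approx(V'/V)^2/(16\pi\Ge\beta^2)$. Compared with GR at the same $V$ and $V'$,
\begin{equation}
\frac{\epsilon_H}{\epsilon_H^{\text{GR}}}\approx\frac{(1+\epsilon)^3}{(1+2\epsilon)^2}=1+\frac{\epsilon(\epsilon^2-\epsilon-1)}{(1+2\epsilon)^2}. \label{ratio}
\end{equation}
For $\epsilon\gg1$ this reproduces the expression for $\epsilon_H$ in Ref.\cite{WO}. However, for $\tc>0$ the ratio is never below $27/32$, its value at $\epsilon=1/2$. It exceeds one for $\epsilon>(1+\sqrt5)/2$ and diverges in the ultraviolet. For $\tc<0$, by contrast, it tends to zero as $\epsilon\to-1$. We shall confirm both indications without the slow-roll approximation.

\subsection{$\tc<0$: A de Sitter Past}

Let $V$ be smooth, with
\begin{equation}
\begin{gathered}
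V(0)=0,\qquad V''(0)=m^2>0,\\
\phi V'(\phi)>0\quad\text{for }\phi\neq0.
\end{gathered}\label{well}
\end{equation}
We call $V$ \emph{confining} if it exceeds $\rc$ somewhere on each side of the origin. Since $\rho_0=0$, Result \ref{R1} does not apply, and we must find out which solutions reach the pole of $\Ge$.

Introduce the backward time $\tau=-H_*t$ and the variables
\begin{equation}
\phi=\sqrt{\frac{3}{8\pi G}}\,q,\quad V=4\rc W(q),\quad y=1-x.
\end{equation}
In this subsection a prime denotes $\dd/\dd\tau$, and $u=q'$. Eqs.\eqref{F1}, \eqref{Xdot} and \eqref{matter} become
\begin{gather}
\tfrac12u^2+W=xy,\qquad y'=-\frac{3\sqrt x\,u^2}{y}, \label{sys1}\\
u'=-\gamma u-W_q,\qquad \gamma=\frac{3\sqrt x\,(1-2y)}{y}. \label{sys2}
\end{gather}
In particular $|u|<1$. The only solution of Eq.\eqref{lasalle} has $xy=0$, so no half-orbit can remain in a compact part of the physical domain.

All solutions are global toward the future. Indeed, $x$ does not increase, $\dot\phi$ is bounded, and $\dot H\geq-3H^2$ keeps $H$ positive. Likewise, a solution that has $y\geq1/2$ throughout is global toward the past. If $V$ is confining, then $q$ is bounded and the preceding remark excludes this case. It also forces $H\to0$ toward the future. It remains to study the past of solutions with $y(\tau_0)<1/2$ for some $\tau_0$. Let $T\leq\infty$ be the endpoint of such a solution in $\tau$.

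First, we show that $y\to0$ as $\tau\to T$. Since $y$ does not increase, $\gamma\geq\gamma_0>0$ for $\tau\geq\tau_0$. On an interval where $qu>0$, we have $|u|'\leq-\gamma_0|u|$, so $|q|$ gains at most $1/\gamma_0$. Such an interval can begin only at $\tau_0$ or at a zero of $q$, because $(qu)'=-qW_q<0$ when $u=0$ and $q\neq0$. Elsewhere $|q|$ does not grow. Hence $|q|\leq|q(\tau_0)|+1/\gamma_0$. If $y$ had a positive limit, the half-orbit would lie in a compact part of the domain, which is impossible. Thus $y\to0$, and Eq.\eqref{sys1} gives $u\to0$ and $q\to0$.

Second, we count the solutions with $T<\infty$. As $|u|\leq\sqrt{2y}$ and $y$ is monotonic,
\begin{equation}
|q(\tau)|\leq(T-\tau)\sqrt{2y(\tau)}.
\end{equation}
Since $W=O(q^2)$, it follows that $W/xy\to0$. Then $u^2/2xy\to1$ and $y'\to-6$, so that $q=O(y^{3/2})$. Near $T$ the velocity $u$ has a fixed sign $\sigma$, and we may use $y$ as the independent variable:
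\begin{equation}
\frac{\dd q}{\dd y}=-\frac{\sigma\sqrt y}{3\sqrt2\,x}\left(1-\frac{W(q)}{xy}\right)^{-1/2},\quad q(0)=0. \label{picard}
\end{equation}
In the wedge $|q|\leq y$ with $y$ small, the right-hand side and its $q$-derivative are both $O(\sqrt y)$. For every small enough $y_0$, the integral form of Eq.\eqref{picard} is therefore a contraction on the continuous functions on $[0,y_0]$ with $|q(y)|\leq y$. There is thus exactly one solution for each $\sigma=\pm1$. Conversely, each of these defines a solution of Eq.\eqref{sys1} with $u\neq0$, and hence of Eq.\eqref{sys2}. It has $y'\to-6$, so that $T<\infty$.

Third, we find the asymptotics when $T=\infty$. Near $q=0$, the function $s=\operatorname{sgn}(q)\sqrt{2W}$ is smooth, and $\mu\equiv\dd s/\dd q\to\mu_0=m/H_*$. Write $u=\sqrt{2xy}\cos\theta$ and $s=\sqrt{2xy}\sin\theta$. Then $\epsilon_H=3\cos^2\theta$, and
\begin{equation}
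\theta'=\mu+\gamma\sin\theta\cos\theta,\qquad y'=-6x^{3/2}\cos^2\theta. \label{theta}
\end{equation}
Fix $0<\delta<\pi/4$. Since $\gamma\to\infty$, eventually $\gamma\sin\delta\cos\delta>\mu+1$. From then on, whenever $\theta$ is at least $\delta$ away from all multiples of $\pi/2$, it moves toward the nearest odd multiple with speed greater than one. So either $\theta$ enters the $\delta$-neighborhood of an odd multiple of $\pi/2$ and stays there, or it remains forever within $\delta$ of a multiple of $\pi$. In the latter case $y'\leq-3x^{3/2}$, and $y$ would vanish in finite time. As $\delta$ is arbitrary, $\cos\theta\to0$.

To obtain the rate, set $Z=-\cot\theta/y$. Eq.\eqref{theta} gives
\begin{equation}
yZ'=\frac{\mu}{\sin^2\theta}-(\gamma y+y')Z.
\end{equation}
In the variable $\int\dd\tau/y$, which tends to infinity, this is a linear equation whose source tends to $\mu_0$ and whose damping rate tends to $3$. Hence $Z\to\mu_0/3$. It follows that $\cos^2\theta\simeq\mu_0^2y^2/9$ and $(1/y)'\to2\mu_0^2/3$, where $\simeq$ means that the ratio tends to one. Returning to cosmic time, we arrive at the following.

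\begin{result}\label{R2}
Let $\tc<0$, $k=0$, and let $V$ satisfy Eq.\eqref{well}. Up to time translation and rescaling of $a$, exactly two expanding solutions begin at a finite time. They do so at $H=H_*$ with $\phi=\dot\phi=0$. All others exist for all $t\in\mathbb R$, with $\mathcal K<60H_*^4$. Those among them that visit the upper branch obey
\begin{equation}
1-\frac{H^2}{H_*^2}\simeq\frac{3H_*}{2m^2|t|},\qquad \epsilon_H\simeq\frac{3}{4m^2t^2} \label{asym}
\end{equation}
as $t\to-\infty$. If $V$ is confining, every solution visits the upper branch, and $H$ decreases from $H_*$ to zero.
\end{result}

For a confining potential, all but two solutions thus contain infinitely many e-folds of inflation, and no flatness condition on $V$ is needed. Since $Z>0$ at early times, the field starts at the \emph{bottom} of its potential and is driven uphill by the negative friction. The density rises to $\rc$, after which the friction is positive and the evolution approaches that of GR. Inflation with a climbing field was found earlier for nonminimally coupled scalars \cite{JK}. With $N\simeq H_*|t|$, Eq.\eqref{asym} reads $\epsilon_H\simeq3\alpha/4N^2$, where $\alpha=H_*^2/m^2$. This is the background law of the $\alpha$-attractors \cite{KLR}, here obtained even for a quadratic potential.

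These flat solutions are not geodesically complete. Moreover, $\dot H/a^2$ is unbounded toward the past, so that tidal forces diverge along null geodesics although the curvature invariants remain finite. Completeness is obtained in the closed case with $\rho_0>0$, by Result \ref{R1}.

\subsection{$\tc>0$: A Bound on the Number of E-folds}

Take $V=\lambda|\phi|^n$ with $\lambda>0$ and $n\geq2$. The expansion accelerates exactly when $\dot\phi^2<V$. During a period of acceleration $\phi$ cannot vanish, and we may assume $\phi>0$. Define
\begin{equation}
z=-\frac{\dot\phi}{\sqrt{2V}},\qquad D=\frac{V'}{H\sqrt{2V}},
\end{equation}
so that acceleration means $|z|<1/\sqrt2$. With $N=\ln a$, Eq.\eqref{matter} gives
\begin{equation}
\frac{\dd z}{\dd N}=(1+z^2)D-3\beta z,\qquad 1\leq\beta<2. \label{z}
\end{equation}
Since $\rho<3V/2$, the Friedmann equation implies $H^2+G\tc H^4/\pi<4\pi GV$. Bounding each term separately, we get
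\begin{equation}
H^2\leq\bar H^2\equiv4\pi GV\min\left\{1,(\phi_1/\phi)^{n/2}\right\},
\end{equation}
where $\phi_1=(4G^2\tc\lambda)^{-1/n}$. Consequently
\begin{equation}
\frac1D\leq g(\phi)\equiv\frac{\sqrt{8\pi G}\,\phi}{n}\min\left\{1,(\phi_1/\phi)^{n/4}\right\}.
\end{equation}

Suppose that $n>4$. Then $g$ rises to its maximum $g_1=\sqrt{8\pi G}\,\phi_1/n$ and falls thereafter. While $z\leq0$, Eq.\eqref{z} gives $\dd z/\dd N\geq1/g_1$. So $z$ can cross zero only upward, and this stage lasts at most $g_1/\sqrt2$ e-folds.

While $z>0$, the field decreases and $D\leq\dd z/\dd N+6z$. Multiplying by $g$ and integrating, the number of e-folds in this stage is at most
\begin{equation}
\int g\,\dd z+6\int gz\,\dd N. \label{two}
\end{equation}
For each $0<l<g_1$, the times at which $g>l$ form a single interval, and the net change of $z$ over it is at most $1/\sqrt2$. Integrating over $l$ bounds the first term by $g_1/\sqrt2$. In the second term, $z\,\dd N=H|\dd\phi|/\sqrt{2V}$, so
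\begin{equation}
\int gz\,\dd N\leq\int_0^\infty\frac{\bar H^2}{V'}\,\dd\phi=\frac{2\pi G\phi_1^2}{n-4}.
\end{equation}

Suppose instead that $n<4$. Since $\rho\geq V$, we have $H\geq CV^{1/4}$ at large $\phi$ for some $C>0$. Thus $D=O(\phi^{n/4-1})$, and $D<1$ above some $\phi_2$. There, by Eq.\eqref{z}, solutions cannot leave the strip $0\leq z\leq1/2$. A solution that starts in the strip at $\phi_i>\phi_2$ therefore accelerates for at least
\begin{equation}
\int_{\phi_2}^{\phi_i}\frac{2CV^{1/4}}{\sqrt{2V}}\,\dd\phi
\end{equation}
e-folds, which diverges as $\phi_i\to\infty$. In GR the same argument works for every $n$, with $H\geq CV^{1/2}$. Collecting these estimates gives our last result.

\begin{result}\label{R3}
Let $\tc>0$, $k=0$ and $V=\lambda|\phi|^n$. If $n>4$, every uninterrupted period of acceleration, for any initial data, satisfies
\begin{equation}
\Delta N\leq\frac{12\pi G\phi_1^2}{n-4}+\frac{4\sqrt{\pi G}\,\phi_1}{n}.
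\end{equation}
If $2\leq n<4$, there is no such bound. In GR there is none for any $n\geq2$.
\end{result}

A positive $\tc$ thus makes steep potentials less suitable for inflation than they are in GR. The weakening of gravity lowers $H$ at a given $V$, and this outweighs the doubling of the friction coefficient.

\section{Thermodynamic Consistency and Parameter Range}\label{V}

\subsection{Generalized Second Law}

The generalized second law was checked in Ref.\cite{WO} for $k=0$ and $x\leq1/2$. Our solutions go beyond this range, so we repeat the check with the same effective description. The horizon has radius $R_A=X^{-1/2}$, volume $\mathcal V=4\pi R_A^3/3$ and temperature $T_h=1/(2\pi R_A)$. The enclosed matter obeys $T_h\dot S_m=\mathcal V\dot\rho+(\rho+p)\dot{\mathcal V}$.

Eqs.\eqref{F1} and \eqref{Xdot} give
\begin{equation}
\rho\mathcal V=\frac{R_A}{2\Ge},\qquad \dot R_A=\frac32HR_A\frac{\rho+p}{\rho}.
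\end{equation}
The horizon contributes $T_h\dot S=\dot R_A/\Ge$. Adding the matter term and using Eq.\eqref{cont}, we find for any entropy and any $k$
\begin{equation}
T_h\dot S_{\text{total}}=\frac{\dot R_A}{\Ge}\left[1-\beta+\frac{3(\rho+p)}{2\rho}\right]. \label{GSL}
\end{equation}
For $\tc<0$ we have $1-\beta=x/(1-x)>0$ on both branches. The total entropy therefore never decreases while the universe expands, including during the early de Sitter phase. In a contracting phase the sign is reversed. A bounce is thus a local minimum of the total entropy, and the thermodynamic arrow points away from it on both sides.

This also bears on the arrow of time problem raised in Ref.\cite{WO}. For a confining potential, every solution in Result \ref{R2} has $A\to A_*$ toward the past. Its horizon entropy starts at the global minimum of Eq.\eqref{log}, regardless of the data chosen at later times.

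\subsection{Parameter Range}

The completeness result holds for every $\tc<0$ and $0<\rho_0<\rc$. For $\rho_0\ll\rc$, we have $x_-\approx\rho_0/4\rc$, and the late de Sitter phase has the usual value $X\approx8\pi G\rho_0/3$. Hence $\rho_0$ may be the observed dark energy density, provided that it belongs to $T_{ab}$. A geometric constant $\Lambda\geq0$ can be added as well. It multiplies $F$ by $1-\Lambda/3X$, which leaves the completeness argument intact, but it creates no high-curvature barrier by itself.

As $\rho_0\to0$, the bound on $\mathcal K$ in Eq.\eqref{bounds} stays fixed. However, the maximum of $\Ge$ grows like $1/\rho_0$, and the exit from the early de Sitter phase in Eq.\eqref{exact} becomes abrupt. We make no claim of a bound on derivatives of the curvature that is uniform in $\rho_0$.

For $|\tc|=O(1)$, the area $A_*$ is Planckian, and higher-order terms in the entropy may matter. Result \ref{R1} shows exactly what is required of them: they must preserve $\rho_*=0$, for which it suffices that $S$ keep a stationary point.

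\section{Conclusion}\label{VI}

In this work, we characterized the horizon entropies that remove the Big Bang in GEVAG cosmology. The deciding quantity is the lower limit of $S'(A)/A$ at the smallest admissible area. For the logarithmic correction with $\tc<0$, any positive vacuum energy bounds the curvature of all FLRW solutions and makes all closed ones causally geodesically complete. Without vacuum energy, a confining inflaton potential gives a de Sitter past to all but two flat solutions. For $\tc>0$ the Big Bang persists, and inflation is limited for power-law potentials steeper than quartic. Singularity resolution, generic inflation and the generalized second law thus all favor the sign found in loop quantum gravity.

These statements concern homogeneous and isotropic solutions. We have not settled the completeness of closed inflaton solutions with exactly zero vacuum energy, nor stability under perturbations. The latter first requires a definition of $\Ge$ away from FLRW symmetry, and the choice matters. For instance, if $\Ge$ responded locally to the curvature, the effective fluid of Eq.\eqref{exact} would have squared sound speed
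\begin{equation}
\frac{\dd(\Ge p)}{\dd(\Ge\rho)}=w-\frac{(1+w)x_+x_-}{(1-x)^2},
\end{equation}
which is negative near $x_+$. Whether a quasi-local definition, in keeping with the origin of $\Ge$ in the horizon area, avoids this instability is a natural next question.

\end{document}
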